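# An exact recurrence criterion for phase synchronization of separately recorded music signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase synchronization (PS) of two music signals has been inferred from a high correlation (CPR) of their τ-recurrence rates. Separately recorded signals do not interact, so the question that their recurrences can answer is whether the two sources can be phase locked with the statistics of both unchanged. This paper answers that question for sources with finitely many hidden states and bounded recurrence times whose laws are discrete or piecewise analytic. Locking is possible if and only if one function of the recurrence times, the recurrence spectrum, is the same for both sources. In that case either source can drive the other in real time, and the phase difference never exceeds a non-random constant. Otherwise every coupling has phase slips that grow at least logarithmically. An index computed from the two recurrence plots decides the question correctly for all sufficiently long records. In contrast, CPR can equal 1 when locking is impossible, and can be arbitrarily small when the phases are identical. Finally, the criterion becomes false if "analytic" is replaced by "infinitely differentiable". All results are analytical.

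## 1. Introduction

Two performances of one raga differ in loudness, timbre and ornament, yet a listener hears them as related. It is natural to look for this relation in the long-term organization of the signals. Nonlinear dynamics offers a suitable notion, phase synchronization (PS), in which the phase difference of two oscillators stays bounded while their amplitudes may be unrelated [2,3].

Phases are often hard to extract from data. Romano et al. [4] therefore proposed to compare the τ-recurrence rates of two recurrence plots (RP) through their correlation coefficient, CPR; see also [5]. Mukherjee et al. [1] applied this to two separately recorded sitar performances. They found CPR = 0.91 and concluded that the performances are phase synchronized.

The method has been refined in several ways. These include twin surrogates for testing significance [6], the removal of short lags [7], rank correlation and the Hellinger distance [8,9], and an extension to event series [10]. To our knowledge, none of the resulting indices has been proved necessary and sufficient for phase locking.

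There is also a difficulty of principle. Each τ-recurrence rate is computed from one signal alone, so its long-record limit is the same whether or not the sources interact. Such a quantity can at best show that the sources are *able* to lock. For separate recordings this is the relevant property: could the two musicians play together, each keeping his own style, and never drift apart?

Probability theory supplies a necessary condition. By the arguments of Bártfai [11] and Erdős and Rényi [12], sums that stay close must have the same large deviations. For independent cycles this forces identical laws, and the converse is trivial. For cycles with memory the converse is the main problem, since different processes can have the same large deviations.

The closest work on this converse is in symbolic dynamics. Parry and Tuncel [13] asked whether Markov chains with the same Perron root function are finitely equivalent. They reduced the question to a matrix intertwining equation with nonnegative integer coefficients, and found solutions that are positive at one prescribed parameter value. Marcus and Tuncel showed that the answer is negative in general [14] and studied the positivity problem further [15]. Couplings of chains that are given a common Markov image are constructed in [16]. No such image is assumed here.

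In this article, we prove that equality of the Perron root functions of the recurrence times is necessary and sufficient for phase locking. We use the intertwining equation of [13], but solve it with nonnegative measures of compact support and convert the solution into a drive–response coupling. We then give a consistent RP index for the criterion. Model music signals show that no comparison of τ-recurrence rates can replace it, and that its regularity hypothesis cannot be weakened to smoothness.

## 2. Methods of recurrence study of music signals

*Recurrence* is defined in the phase space of delay vectors $X(i)$ of dimension $m$. With threshold $\varepsilon$ and Heaviside function $\Theta$,

$$R_{i,j}=\Theta(\varepsilon-\|X(i)-X(j)\|),\qquad RR_\tau=\lim_{N\to\infty}\frac1N\sum_{i=1}^N R_{i,i+\tau}. \tag{1.1}$$

CPR is the correlation coefficient of $RR^x_\tau$ and $RR^y_\tau$ over a range of lags.

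*Phase* is defined by counting cycles [3]. Fix a region of phase space that the trajectory enters once per cycle, for instance once per stroke. Let $t_0<t_1<\cdots$ be the entry times. If the region is the $\varepsilon$-neighbourhood of a state, these times are the beginnings of the black runs in one column of the RP. The recurrence times are $T_n=t_n-t_{n-1}$. The phase $\phi_x$ equals $2\pi n$ at $t_n$ and is linear in between.

*A source* is modelled by a Markov renewal process. It has a hidden state $J_n$ in a finite set, and

$$\mathbb P(J_n=j',\,T_n\in dt\mid\text{past})=A_{J_{n-1}j'}(dt). \tag{1.2}$$

The chain $J_n$ is irreducible and starts from its stationary law $\pi$. The measures $A_{jj'}$ are supported in $[a,b]$, with $0<a\le b<\infty$. The state may record the last several notes and the position in the rhythmic cycle. The model covers periodic patterns and hidden Markov melodies. It also covers chaotic oscillators whose return map is a transitive piecewise linear Markov map, with return time constant on each cell.

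For the second source $y$ we write $s_n,U_n,K_n,B,\rho$ in place of $t_n,T_n,J_n,A,\pi$.

*Regularity* refers to the class $\mathcal R$ of real signed measures that consist of finitely many atoms and a compactly supported piecewise analytic density. The density has finitely many pieces, and each extends analytically to a neighbourhood of its closed interval. A source is regular if all $A_{jj'}$ lie in $\mathcal R$. This is automatic for sampled signals, whose recurrence times take finitely many values.

*Synchronization* refers to a coupling, that is, a joint realization in which both $(J_n,T_n)$ and $(K_n,U_n)$ keep their laws. The sources are **synchronizable** if, for some coupling and some non-random $C$,

$$|t_n-s_n|\le C\quad\text{for all } n,\text{ almost surely}. \tag{1.3}$$

Both phases have slopes between $2\pi/b$ and $2\pi/a$. Hence (1.3) is equivalent to the usual PS condition $|\phi_x-\phi_y|\le\text{const}$.

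## 3. Phase locking of two sources by means of recurrence times

### 3.1. Recurrence spectrum

For a measure $f$, write $\hat f(\theta)=\int e^{\theta t}f(dt)$, with $\theta$ real. Let $\lambda_x(\theta)$ be the Perron root of $\hat A(\theta)$. We call $\Lambda_x=\log\lambda_x$ the *recurrence spectrum* of $x$.

The Perron root is simple. Hence it is analytic in $\theta$, and so are the normalized positive right and left eigenvectors $r_x,l_x$. Since $\mathbf 1$ lies between two positive multiples of $r_x$,

$$\log\mathbb E\big[e^{\theta(t_n-t_0)}\mid J_0=j\big]=\log(\hat A(\theta)^n\mathbf 1)_j=n\Lambda_x(\theta)+O(1), \tag{1.4}$$

uniformly in $n$ and $j$, and locally uniformly in $\theta$. Thus $\Lambda_x$ is the scaled cumulant generating function of the recurrence times. Its first two derivatives at $0$ give the mean period and the rate at which timing variance accumulates.

### 3.2. Phase slips for different spectra

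Put $S_N=\max_{n\le N}|t_n-s_n|$. The following lemma is the argument of [11,12] in our setting.

**Lemma 1.** *If $\Lambda_x\not\equiv\Lambda_y$, there is $c>0$ such that, under every coupling, $\liminf S_N/\log N\ge c$ almost surely.*

*Proof.* After exchanging the sources if necessary, choose $\theta\ne0$ with $\delta=\Lambda_x(\theta)-\Lambda_y(\theta)>0$. Put
$$\mu=\Lambda_x'(\theta),\qquad I=\theta\mu-\Lambda_x(\theta)\ge0,\qquad \eta=\delta/8.$$
The limit in (1.4) is finite and differentiable on $\mathbb R$. The Gärtner–Ellis lower bound [17, Theorem 2.3.6] therefore gives, for large $\ell$ and every initial state,
$$\mathbb P\big(\theta(t_\ell-t_0)>\ell(\theta\mu-\eta)\big)\ge e^{-\ell(I+\eta)}.$$

Divide the first $N_\ell=\lceil e^{\ell(I+2\eta)}\rceil$ cycles into blocks of length $\ell$. By the Markov property, the probability that no block of $x$ has the above event is at most $\exp(-\lfloor N_\ell/\ell\rfloor e^{-\ell(I+\eta)})$. By (1.4) and Markov's inequality, the probability that some block of $y$ satisfies
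$$\theta(s_{i+\ell}-s_i)\ge\ell(\Lambda_y(\theta)+I+3\eta)$$
is $O(e^{-\eta\ell})$.

Both bounds are summable in $\ell$, and neither involves the coupling. By the Borel–Cantelli lemma, almost surely $2|\theta|S_{N_\ell}\ge\ell(\delta-4\eta)$ for all large $\ell$. The result follows because $S_N$ is nondecreasing and $\ell^{-1}\log N_{\ell+1}\to I+2\eta$. ∎

### 3.3. A positive solution of the intertwining equation

For the converse we seek a matrix $F$ of nonnegative, compactly supported measures such that

$$B*F=F*A. \tag{1.5}$$

Here $*$ is the matrix product with convolution of entries. We first find a solution in signed measures whose transforms are positive.

**Lemma 2.** *(a) $\mathcal R$ is closed under linear combinations and convolution.*

*(b) If $f\in\mathcal R$ and $\hat f(\theta_0)=0$, then $\hat f(\theta)/(\theta-\theta_0)$ is the transform of an element of $\mathcal R$.*

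*(c) If $0\ne f\in\mathcal R$, then $\hat f$ has constant sign for large positive $\theta$, and also for large negative $\theta$. In both ranges $|\hat f(\theta)|\ge e^{-C|\theta|}$ for some $C$.*

*Proof.* (a) Convolution with an atom is a translation. The convolution of analytic pieces $g$ on $[p,q]$ and $h$ on $[p',q']$ is
$$\int_{\max(p,\,t-q')}^{\min(q,\,t-p')}g(u)h(t-u)\,du .$$
Its support splits into at most three closed intervals on which both limits are affine in $t$. On each of them the expression is analytic.

(b) Put $g(t)=\int_{(t,\infty)}e^{\theta_0(u-t)}f(du)$. This function is piecewise analytic. It vanishes to the right of the support of $f$, and also to the left because $\hat f(\theta_0)=0$. Fubini's theorem gives $\hat g=\hat f/(\theta-\theta_0)$.

(c) Convolution with the uniform density on $[0,1]$ multiplies $\hat f$ by a factor between $e^{-|\theta|}$ and $e^{|\theta|}$. So we may assume that $f$ is a piecewise analytic function. Let $q$ be the right end of its support. By analyticity, $f$ has a strict constant sign on some interval $(q-\eta,q)$. For $\theta>0$, this interval contributes at least a positive multiple of $e^{\theta(q-\eta/2)}$ in modulus. The rest contributes $O(e^{\theta(q-\eta)})$. The left end is treated in the same way. ∎

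**Lemma 3.** *If the sources are regular and $\Lambda_x\equiv\Lambda_y$, there is a matrix $G$ over $\mathcal R$ such that $B*G=G*A$ and every entry of $\hat G(\theta)$ is positive for every real $\theta$.*

*Proof.* Write the equation $\hat BV-V\hat A=0$ as a linear system $L(\theta)v=0$ for the entries of $V$. By Lemma 2(a), all minors of $L$ are transforms of elements of $\mathcal R$. The empty minor is taken to be $1$.

By a *solution* we mean a vector of such transforms with $Lv\equiv0$. Solutions can be added, and can be multiplied by transforms of elements of $\mathcal R$.

Since $\lambda_x=\lambda_y$, the rank-one matrix $r_y(\theta)l_x(\theta)$ gives a positive null vector $v_0(\theta)$, continuous in $\theta$. It need not be a solution in the above sense, but we use it to construct one.

*Step 1: compact intervals.* Fix $\theta_0$. Let $d$ be the largest size of a minor that is not identically zero. Among the minors of size $d$, choose $\Delta$ with the least order of vanishing $p$ at $\theta_0$.

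For each column $i$ outside $\Delta$, Cramer's rule gives a solution whose entries are zero or signed minors of size $d$. Its $i$-th entry is $\Delta$, and its other entries outside the columns of $\Delta$ vanish. By Lemma 2(b) and the choice of $p$, division by $(\theta-\theta_0)^p$ gives another solution $w_i$.

Put $\Delta_1=\Delta/(\theta-\theta_0)^p$, so that $\Delta_1(\theta_0)\ne0$. For $\theta\ne\theta_0$ near $\theta_0$, a null vector is determined by its entries outside the columns of $\Delta$. Hence
$$v_0(\theta)=\sum_i \frac{v_{0,i}(\theta)}{\Delta_1(\theta)}\,w_i(\theta).$$
By continuity this also holds at $\theta_0$. Thus a combination of the $w_i$ with constant coefficients is positive at $\theta_0$, and therefore near $\theta_0$.

Cover a given compact interval by finitely many such neighbourhoods, and combine the local solutions by a continuous partition of unity. The result is positive on the interval. It remains positive when the partition functions are replaced by sufficiently close polynomials in $e^\theta$, and these are transforms of atomic measures. Hence every compact interval has a solution that is positive on it.

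*Step 2: half-lines.* By Lemma 2(c), choose $M>0$ such that each minor either vanishes identically or has no zero for $|\theta|\ge M$. Then the linearly dependent sets of columns of $L(\theta)$ are the same for all $\theta\ge M$. For each minimal dependent set, Cramer's rule gives a solution supported exactly on that set. Its entries are signed minors, so their signs are constant on $[M,\infty)$.

We use the standard fact that a nonnegative null vector $v$ is a sum of nonnegative null vectors of minimal support. To see it, suppose that the support of $v$ is not minimal. Take a null vector of smaller support with a positive entry, and subtract from $v$ the largest multiple that preserves nonnegativity. This gives a nonzero nonnegative null vector of smaller support. Repetition gives one of minimal support. Subtract its largest admissible multiple from $v$, and use induction on the size of the support.

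Apply this fact to $v_0(M)$. The minimal supports obtained cover all coordinates. The corresponding Cramer solutions, with signs chosen to be nonnegative at $M$, add up to a solution $v_+$ that is positive on $[M,\infty)$. In the same way there is a solution $v_-$ that is positive on $(-\infty,-M]$.

*Step 3: gluing.* Let $v_c$ be a solution that is positive on $[-M-2,M+2]$, and put
$$v=v_c+e^{n(\theta-M-1)}v_++e^{-n(\theta+M+1)}v_- .$$
This is a solution for each $n$. Let $n\to\infty$.

- On $[0,M]$, the last two terms tend to zero uniformly.
- On $[M,M+2]$, the second term is positive and the third tends to zero uniformly.
- On $[M+2,\infty)$, the entries of $v_+$ are at least $e^{-C\theta}$, and those of $v_c$ and $v_-$ are at most $e^{C\theta}$ in modulus. Since $\theta-M-1\ge\theta/(M+2)$, the second term dominates for large $n$.

Negative $\theta$ is symmetric. So $v$ is positive on $\mathbb R$ for large $n$. ∎

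### 3.4. Removal of negative weights

The next lemma is a form of Poincaré's theorem on positive multiples of polynomials [18], whose continuous versions go back to Diamond and Essén [19]. Truncated Gaussians are used for a similar purpose in [20]. We include a proof of the form needed here.

**Lemma 4.** *Suppose that finitely many $f\in\mathcal R$ satisfy $\hat f>0$ on $\mathbb R$. Then there is a nonzero, nonnegative, compactly supported function $\kappa$ with $f*\kappa\ge0$ for all of them.*

*Proof.* After convolution with a uniform density, which is absorbed into $\kappa$, each $f$ is a piecewise analytic function. Let $[-w,w]$ contain all the supports. By the proof of Lemma 2(c), each $f$ is positive on an interval $(q-\eta,q)$ at the right end of its support.

For $M\ge1$ and $H\ge\max(w,w^2)$, put $\kappa(t)=e^{-t^2/2H}$ for $|t|\le MH$, and $\kappa(t)=0$ otherwise. For $t\ge0$ and $\theta=t/H$,

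$$(f*\kappa)(t)=e^{-t^2/2H}\int_{t-MH}^{\infty}e^{\theta u}e^{-u^2/2H}f(u)\,du. \tag{1.6}$$

On the support of $f$ we have $\tfrac12\le e^{-u^2/2H}\le1$. Choose $M$, independently of $H$, so that for all $\theta\ge M-1$,
$$\tfrac12e^{\theta(q-\eta/2)}\int_{q-\eta/2}^q f\ \ge\ e^{\theta(q-\eta)}\int|f| .$$

Let $\theta\ge M-1$. If $t-MH\ge q-\eta$, the integrand in (1.6) is nonnegative. Otherwise the range of integration contains $(q-\eta,q)$, and the last inequality shows that the integral is nonnegative.

Let $0\le\theta\le M-1$. Then the range contains the whole support of $f$. As $H\to\infty$, the integral tends uniformly to $\hat f(\theta)>0$.

The case $t\le0$ is symmetric. One large $M$, followed by one large $H$, works for all the given $f$. ∎

Applying Lemma 4 to the entries of $G$, we obtain a nonzero, nonnegative, compactly supported solution $F=G*\kappa$ of (1.5).

### 3.5. Drive–response coupling

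We now apply the intertwining construction of Rogers and Pitman [21] and Diaconis and Fill [22], with the timing offset included in the state.

**Lemma 5.** *Let $F\ne0$ be a nonnegative solution of (1.5), supported in an interval of length $W$. Then there is a coupling in which all the differences $s_n-t_n$ lie in $[b,b+2W]$. In this coupling $x$ runs autonomously, and $y$ uses only the completed cycles of $x$, their hidden states, and independent randomness.*

*Proof.* Translate $F$ so that its support lies in $[0,W]$. By (1.5), the vector $\hat F(0)\mathbf 1$ is fixed by $\hat B(0)$, so it is constant. Normalize it to $\mathbf 1$. Each row of $F$ is then a probability law for a pair $(j,d)$. Moreover $\rho\hat F(0)$ is a probability vector fixed by $\hat A(0)$, so it equals $\pi$.

Fix $k$ and $j'$, and consider the measure $B_{kk'}(du)F_{k'j'}(dd')$ on triples $(k',u,d')$. Its image under $u+d'$ is $(B*F)_{kj'}$. Let $\Gamma_{kj'}(w;\cdot)$ be its conditional probability law given $u+d'=w$.

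Let $x$ run by itself. Given $J_0$, draw $(K_0,D_0)$ so that $(K_0,J_0,D_0)$ has law $\rho_kF_{kj}(dd)$. This is possible because $\rho\hat F(0)=\pi$. After the $n$-th cycle of $x$, use fresh randomness to draw

$$(K_n,U_n,D_n)\sim\Gamma_{K_{n-1}J_n}(D_{n-1}+T_n;\,\cdot\,). \tag{1.7}$$

Let $\mathcal Y_n$ be generated by $K_0,\dots,K_n$ and $U_1,\dots,U_n$. We claim that, given $\mathcal Y_n$, the pair $(J_n,D_n)$ is distributed according to row $K_n$ of $F$. This holds for $n=0$.

Assume the claim for $n-1$, and condition on $\mathcal Y_{n-1}$, with $K_{n-1}=k$. Then $(J_n,D_{n-1}+T_n)$ has law $(F*A)_{kj'}(dw)$. By (1.5) this equals $(B*F)_{kj'}(dw)$. By the definition of $\Gamma$, the quadruple $(K_n,U_n,J_n,D_n)$ therefore has law
$$B_{kk'}(du)\,F_{k'j'}(dd').$$
This proves the claim for $n$. Summing over $j'$ and integrating over $d'$ shows that $(K_n,U_n)$ has conditional law $B_{kk'}(du)$. So the response has exactly the law of $y$.

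By construction, $D_{n-1}+T_n=U_n+D_n$ and $D_n\in[0,W]$ almost surely. Start the response at $s_0=t_0+b+W$. Then
$$s_n-t_n=b+W+D_0-D_n\in[b,b+2W].$$
In particular $s_{n-1}\ge t_n$. Thus the input to (1.7) is available by the time the $n$-th cycle of the response begins. ∎

### 3.6. Detection of synchronizability by means of recurrence spectra

Lemmas 1–5 together prove the main result.

**Theorem 1.** *Two regular sources are synchronizable if and only if $\Lambda_x\equiv\Lambda_y$. More precisely:*

*(a) If the spectra agree, either source can drive the other in real time, with both laws preserved and with the phase difference bounded by a non-random constant.*

*(b) If the spectra differ, there is $c>0$ such that every coupling, including one that anticipates the future, has $\liminf S_N/\log N\ge c$ almost surely.*

There is therefore no intermediate regime. If some coupling has slips of size $o(\log N)$, then a causal coupling has bounded slips. Also, any finite number of regular sources with the same spectrum can be locked together, by giving them a common driver.

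For sampled signals, finitely many numbers suffice.

**Corollary.** *Suppose that the sources have $k_x$ and $k_y$ states and that their recurrence times lie in $\{1,\dots,b\}$. They are synchronizable if and only if $\Lambda_x^{(i)}(0)=\Lambda_y^{(i)}(0)$ for $1\le i\le(b-1)k_xk_y$.*

*Proof.* Necessity follows from Theorem 1. For sufficiency put $z=e^\theta$. By analyticity, $\lambda_x$ and $\lambda_y$ are roots of monic irreducible factors $p,q\in\mathbb R[z][\lambda]$ of the respective characteristic polynomials. If $p=q$, each Perron root is an eigenvalue of the other matrix, so the two roots are equal.

Suppose that $p\ne q$. Their resultant is a nonzero polynomial in $z$. It is a product of $\nu\le k_xk_y$ differences of eigenvalues, one of which is $\lambda_x-\lambda_y$. It is $O(|z|^{\nu})$ at $0$ and $O(|z|^{b\nu})$ at infinity, so its order of vanishing at $z=1$ is at most $(b-1)\nu$. But the hypothesis, together with $\Lambda_x(0)=\Lambda_y(0)=0$, makes $\lambda_x-\lambda_y$ vanish there to a higher order. The other factors are bounded near $z=1$, which gives a contradiction. ∎

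The criterion can also be evaluated without knowing the hidden states or their number. From $N+\ell$ recurrence times of each signal, and for a fixed $h>0$, compute

$$Z_N^x(\theta)=\frac1N\sum_{i=0}^{N-1}e^{\theta(t_{i+\ell}-t_i)},\qquad DRS_N=\frac1\ell\int_{-h}^{h}\left|\log\frac{Z_N^x(\theta)}{Z_N^y(\theta)}\right|d\theta. \tag{1.8}$$

We call $DRS_N$ the distance of recurrence spectra.

**Theorem 2.** *Let $\ell\to\infty$ with $\ell=o(\log N)$. Whatever the dependence between the two records, almost surely*

$$DRS_N=\int_{-h}^h|\Lambda_x-\Lambda_y|\,d\theta+O(1/\ell). \tag{1.9}$$

*Hence, for regular sources, the rule "synchronizable if and only if $DRS_N\le\ell^{-1/2}$" is almost surely correct for all large $N$.*

*Proof.* Put $Q=e^{hb\ell}=N^{o(1)}$. For $|\theta|\le h$, each term of the sum in (1.8) lies in $[1/Q,Q]$. Reveal $J_0,(J_1,T_1),\dots$ in turn, and consider the conditional expectations of $NZ_N^x(\theta)$.

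At step $k$, the terms with $i+\ell<k$ are already known. The at most $\ell$ terms with $k-\ell\le i<k$ change by at most $Q$ each. The terms with $i\ge k$ have conditional sum
$$\sum_{0\le n<N-k}\big(\hat A(0)^ng\big)(J_k)$$
for a vector $g$ with $0\le g\le Q$. For a finite irreducible chain, the partial sums of $\hat A(0)^n-\mathbf 1\pi$ are bounded. So this conditional sum varies by $O(Q)$ as $J_k$ varies.

The martingale increments are thus $O(\ell Q)$. Integrating Azuma's inequality gives
$$\mathbb E|Z_N^x-\mathbb EZ_N^x|^4=O(\ell^4Q^4N^{-2}).$$
The logarithm is $Q$-Lipschitz on $[1/Q,\infty)$, so
$$\mathbb E\int_{-h}^h|\log Z_N^x-\log\mathbb EZ_N^x|^4\,d\theta=O(\ell^4Q^8N^{-2}).$$
This is summable in $N$, and hence the integral tends to zero almost surely. By (1.4), $\log\mathbb EZ_N^x=\ell\Lambda_x+O(1)$. The same holds for $y$, which proves (1.9).

By analyticity, the integral in (1.9) vanishes only when $\Lambda_x\equiv\Lambda_y$. The last assertion now follows from Theorem 1. ∎

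## 4. Model music signals and analytical results

In Sections 4.1 and 4.2, a cycle begins whenever the signal rises above $1/2$.

### 4.1. Equal τ-recurrence rates without synchronization

Fix the embedding dimension $m$ and an even integer $\beta>2m$. A bar consists of $\beta$ beats. The $i$-th beat is the string of four samples $(1,0,\xi_i,0)$, where $\xi_i\in\{0,1\}$ marks an off-beat stroke. Different bars are independent.

<u>Music signal-1</u>: $(\xi_1,\dots,\xi_\beta)$ is uniform on the words with even sum.

<u>Music signal-2</u>: $(\xi_1,\dots,\xi_\beta)$ is uniform on the words with odd sum.

Both are regular sources. The hidden state is the current word together with the position of the stroke in it.

In both signals, any $\beta-1$ of the off-beat marks are independent fair bits. The entry $R_{i,i+\tau}$ involves at most $2m$ samples, so it has the same expectation for the two signals. The law of large numbers gives

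$$RR^x_\tau=RR^y_\tau\quad\text{for every lag, delay, norm and threshold}. \tag{1.10}$$

Thus CPR $=1$ whenever it is defined. The rank correlation is also $1$, and the Hellinger distance is $0$. The common rate is not constant. For example, with $m=3$, odd delay, Euclidean norm and $0<\varepsilon<1$, it is zero at odd lags and positive at multiples of four.

However, signal-1 almost surely contains arbitrarily long runs of bars with $2\beta$ strokes. No bar of signal-2 has more than $2\beta-1$ strokes, and all bars have the same duration. So the phase difference is unbounded under every coupling.

It follows that no function of the two τ-recurrence rates can decide synchronizability, since it takes the same value on this pair as on two copies of signal-1. As $\beta$ is arbitrary, the same is true of any index determined by the joint laws of a fixed number of samples.

### 4.2. Synchronization with small CPR

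<u>Music signal-3</u>: the pattern $(1,0)$, repeated.

<u>Music signal-4</u>: the pattern $(a_1,0,\dots,a_q,0)$, repeated, with distinct accents $a_i\ge1$.

The two phases are identical. Take $m\ge2$, an odd delay, the Euclidean norm, and a threshold smaller than $1$ and than all gaps between accents. Then $RR_\tau$ is the indicator of $2\mid\tau$ for signal-3, and of $2q\mid\tau$ for signal-4.

Over a whole number of periods, the covariance of these rates is $1/(4q)$. Their variances are $1/4$ and $(2q-1)/(4q^2)$. Hence
$$CPR=(2q-1)^{-1/2},$$
which is arbitrarily small. In contrast, $DRS_N=0$ for every $N$.

### 4.3. Locking of a melody with its retrograde

The time reversal of a source has kernel $\pi_{j'}A_{j'j}/\pi_j$, so it has the same spectrum. By Theorem 1, every regular source can be locked to its own retrograde. The following case shows the construction explicitly.

<u>Music signal-5</u>: there are three notes $j=0,1,2$. With equal probabilities, the player repeats note $j$ after a time $j+1$, or moves to note $j+1$ modulo 3 after a time $1$.

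<u>Music signal-6</u>: the same rule, with moves to note $j-1$.

The two rhythms have different laws, since the succession of recurrence times $2,1,3$ occurs only in signal-5. With $z=e^\theta$, we have $\hat B=\hat A^{\mathsf T}$, and we take

$$\hat A=\frac z2\begin{pmatrix}1&1&0\\0&z&1\\1&0&z^2\end{pmatrix},\qquad \hat G=\begin{pmatrix}1&1&z^3\\1&z^2&z\\z^3&z&1-z^3+z^5\end{pmatrix}.$$

Both $\hat G$ and $\hat G\hat A$ are symmetric, so $\hat B\hat G=\hat G\hat A$. The single negative coefficient is removed by the identity
$$(1+z+z^2+z^3+z^4)(1-z^3+z^5)=1+z+z^2+z^8+z^9 .$$
Thus $\hat F=(1+z+\dots+z^4)\hat G/15$ is a nonnegative solution of (1.5). Rule (1.7) locks the two signals with offsets $D_n\in\{0,\dots,9\}$.

### 4.4. Failure of the criterion for smooth timing laws

**Theorem 3.** *There is a three-state source, with kernel made of atoms and piecewise $C^\infty$ densities, that is not synchronizable with its retrograde, although the two have the same spectrum.*

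The obstruction is a geometric phase of the Perron eigenvectors, of the kind studied for stochastic pumps in [23].

*Proof.* Put $c=2-\mathrm i$ and
$$\psi(v)=\frac{c}{2\sqrt\pi}\,v^{-3/2}e^{-c^2/4v}.$$
Since $\operatorname{Re}c^2>0$, this function is bounded and $C^\infty$ on $[0,\infty)$. The classical Lévy integral, continued analytically to $|\arg c|<\pi/4$, gives $\int_0^\infty e^{-\theta v}\psi(v)\,dv=e^{-c\sqrt\theta}$ for $\theta>0$.

Put $\gamma=1/(2\sup|\psi|)$. Let $V_j$ have density $\frac12+\gamma\operatorname{Re}(e^{-2\pi\mathrm ij/3}\psi(v))$ on $[0,1]$, with the remaining mass at $v=1$. Modify signals 5 and 6 so that a repetition of note $j$ takes the time $3-V_j$. Then $\hat B=\hat A^{\mathsf T}$ still holds.

The matrix $2e^{-3\theta}\hat A(\theta)$ has entries $e^{-2\theta}$ in the positions $(j,j+1)$. As $\theta\to\infty$, its diagonal entries are
$$g_j(\theta)=\mathbb Ee^{-\theta V_j}=\frac1{2\theta}+\gamma e^{-2\sqrt\theta}\cos\!\Big(\sqrt\theta-\frac{2\pi j}3\Big)+O(e^{-\theta}).$$

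For large $n$, set $\theta_j=(2\pi n+2\pi j/3)^2$ for $j=0,1,2$, and $\zeta=e^{-8\pi^2n^2}$. Write $\asymp$ for equality up to a factor between $e^{-C'n}$ and $e^{C'n}$, with $C'$ independent of $n$.

At $\theta_j$ we have $e^{-2\theta_j}\asymp\zeta$, and $g_j-g_k\asymp1$ for $k\ne j$. The Perron root $\mu$ of the scaled matrix lies in $[g_j,2]$, so $\mu-g_k\asymp1$ as well. The eigenvector equations are
$$(\mu-g_k)r_k=e^{-2\theta_j}r_{k+1},\qquad(\mu-g_k)l_k=e^{-2\theta_j}l_{k-1}.$$
In the coordinate order $(j,j+1,j+2)$, the Perron vectors at $\theta_j$ may therefore be normalized so that
$$r^{(j)}\asymp(1,\zeta^2,\zeta),\qquad l^{(j)}\asymp(1,\zeta,\zeta^2).$$
Consequently

$$l^{(j)}r^{(j+1)}\asymp\zeta,\qquad l^{(j)}r^{(j-1)}\asymp\zeta^2. \tag{1.11}$$

Suppose that (1.3) holds. For any real $\vartheta_1,\dots,\vartheta_N$, summation by parts bounds $|\sum\vartheta_i(T_i-U_i)|$, and gives

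$$\Big|\log\frac{\mathbb Ee^{\sum\vartheta_iT_i}}{\mathbb Ee^{\sum\vartheta_iU_i}}\Big|\le C\Big(|\vartheta_1|+|\vartheta_N|+\sum_{i<N}|\vartheta_{i+1}-\vartheta_i|\Big). \tag{1.12}$$

Take $\ell$ copies of $\theta_0$, then $\ell$ of $\theta_1$, then $\ell$ of $\theta_2$, and repeat this pattern $p$ times. The right side of (1.12) is at most $2C\theta_2+2Cp(\theta_2-\theta_0)$, for every $\ell$.

The matrices are primitive, and their Perron roots cancel in the ratio. As $\ell\to\infty$, the ratio therefore tends to
$$\frac{\mathbf 1^{\mathsf T}(\Pi_0\Pi_1\Pi_2)^p\mathbf 1}{\mathbf 1^{\mathsf T}(\Pi_0^{\mathsf T}\Pi_1^{\mathsf T}\Pi_2^{\mathsf T})^p\mathbf 1},\qquad \Pi_j=\frac{r^{(j)}l^{(j)}}{l^{(j)}r^{(j)}}.$$
Both products are positive matrices of rank one, so their powers grow at the rate of their traces. Dividing (1.12) by $p$ and letting $p\to\infty$ gives
$$\log\prod_{j=0}^2\frac{l^{(j)}r^{(j+1)}}{l^{(j)}r^{(j-1)}}\le2C(\theta_2-\theta_0).$$
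By (1.11), the left side is $24\pi^2n^2+O(n)$. The right side is $O(n)$. This is impossible for large $n$. ∎

## 5. Conclusions

For regular sources with finitely many hidden states, the recurrence spectrum is a complete invariant of phase locking. Equal spectra give a causal coupling that preserves both sources and keeps the phase difference bounded forever. Different spectra force at least logarithmic phase slips. The index $DRS_N$ separates the two cases from recurrence times alone, which no function of the τ-recurrence rates can do.

In particular, the value CPR = 0.91 in [1] shows that two sitar recordings have similar τ-recurrence rates. It does not establish that they are, or can be, phase synchronized. We have not analysed those recordings, and we make no claim about their spectra.

The results have three limits. The criterion concerns the possibility of locking, and does not detect an actual interaction. The error bound (1.9) decreases slowly, so it gives no guarantee for short excerpts. Finally, sources with infinitely many hidden states are not covered, and Theorem 3 shows that an extension to them will need some regularity hypothesis.
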